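\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[a4paper,left=3cm,right=2.8cm,top=3.1cm,bottom=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{teor}{Theorem}
\renewcommand{\theteor}{\Alph{teor}}

\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Id}{Id}
\newcommand{\D}{\mathrm{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dck}{\D_{C}K}

\title{How large are difference bodies in complex vector spaces?}
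\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A20, 52A40; Secondary 52A39, 52B45}
\keywords{convex body, complex difference body, volume, Rogers--Shephard inequality, geominimal surface area}

\begin{document}

\begin{abstract}
Abardia and Saor\'in G\'omez computed the dimension of the complex difference body $\dck$ and deduced that it satisfies no Rogers--Shephard inequality. We determine its volume, for all $C$ and $K$, up to an absolute constant per dimension. The formula contains their theorem and identifies the factor by which the Rogers--Shephard inequality has to be corrected. We also give the best possible bounds in terms of the largest complex determinant of $K$, with all equality cases. Finally, we prove a lower bound in terms of the complex L\"owner ellipsoid of $K$ which is asymptotically optimal for every $C$. Its constant is given by Petty's geominimal surface area of $C$.
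\end{abstract}

\maketitle

\section{Introduction}

Let $\K(\C^m)$ be the set of non-empty compact convex subsets of $\C^m\cong\R^{2m}$, called convex bodies. We write $J$ for multiplication by $i$, $h(K,\cdot)$ for the support function of $K$, and $\vol_k$ for the $k$-dimensional volume, omitting $k$ when it is the dimension of the ambient space. The unit ball of $\R^n$ is $B_n$ and its volume is $\kappa_n$. For $C\in\K(\C)$, we denote by $A(C)$, $L(C)$ and $\Sa(C,\cdot)$ its area, perimeter and area measure. Our general reference is \cite{schneider}.

The difference body $DK=K-K$ of a convex body in $\R^n$ satisfies
\begin{equation}\label{RS}
2^n\vol(K)\leq\vol(DK)\leq\binom{2n}{n}\vol(K),
\end{equation}
by the inequalities of Brunn--Minkowski and Rogers--Shephard. So the volume of $K$ determines that of $DK$ up to an absolute constant per dimension. The complex counterpart of $DK$ was found by Abardia \cite{abardia}, in her classification of $\SL(m,\C)$-covariant Minkowski valuations.

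\begin{definition}
The \emph{complex difference body} of $K\in\K(\C^m)$ with respect to $C\in\K(\C)$ is given by
\[
h(\dck,\xi)=\int_{S^1}h(\alpha K,\xi)\,d\Sa(C,\alpha),\qquad \xi\in\C^m.
\]
\end{definition}

If $C$ is a segment of length one, then $\dck$ is a rotation of $DK$. For all other shapes the situation is different, as Abardia and Saor\'in G\'omez showed.

\begin{teor}[{\cite[Theorem 1.1]{AS}}]\label{thmA}
Let $K\in\K(\C^m)$ have dimension $l$ and be parallel to the $l$-dimensional real subspace $E$. Let $a=\dim_\C(E\cap JE)$. If $C$ has interior points, then $\dim\dck=2(l-a)$.
\end{teor}

In particular, $\vol(\dck)$ can be positive while $\vol(K)=0$, and the upper bound in \eqref{RS} has no direct analog. Theorem \ref{thmA} does not say how large $\dck$ is. In \cite[Section 3]{AS} it is complemented by the inequality $\vol_{2d}(\dck)\geq L(C)^{2d}\vol_{2d}(K)$, where $d=l-a$, which is void unless $E$ is a complex subspace, and by estimates involving radii. For $K\subset\R^m$, sharp upper bounds follow from \eqref{RS} if $C$ is a parallelogram and from an inequality of Schneider \cite{schneider70} if $C$ is a triangle. We are not aware of matching upper and lower bounds for general $C$ and $K$.

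Our first result provides such bounds. To state it, we refine the integer $a$. Let $K$ be as in Theorem \ref{thmA}, with $l\geq1$. The complex subspace $F=E+JE$ has complex dimension $d=l-a$. Let $\Sigma:F\to F$ be the covariance operator of the uniform distribution on $K$, taken in its affine hull, and put
\[
H=\Sigma+J\Sigma J^{-1}.
\]
We define $0\leq\tau_1\leq\dots\leq\tau_d$ as the square roots of the $d$ smallest eigenvalues of $H^{-1}\Sigma$. In suitable complex coordinates, the ellipsoid of inertia of $K$ has semi-axes proportional to $\tau_j$ and $\sqrt{1-\tau_j^2}$ in the $j$-th coordinate line. Exactly $a$ of the $\tau_j$ are positive (Lemma \ref{spectrum}).

We write $X\asymp_d Y$ if $c_1^dY\leq X\leq c_2^dY$ with absolute constants $c_1,c_2>0$.

\begin{theorem}\label{main}
Let $C\in\K(\C)$, and let $K\in\K(\C^m)$ have positive dimension. Then $\dck\subset F$ and
\[
\vol_{2d}(\dck)\ \asymp_d\ \vol_{2d}(K+JK)\prod_{j=1}^d\bigl(A(C)+\tau_jL(C)^2\bigr).
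\]
\end{theorem}

The right-hand side is positive when $A(C)>0$, which is Theorem \ref{thmA}. The constants depend neither on the dimension nor on the bodies. Hence the formula also describes the transition between the cases of Theorem \ref{thmA}, and the degeneration of $C$ to a segment. It yields the complex form of \eqref{RS}.

\begin{corollary}\label{corRS}
If $K\in\K(\C^m)$ has interior points, then for every $C\in\K(\C)$,
\[
\vol(\dck)\ \asymp_m\ \vol(K)\prod_{j=1}^m\Bigl(L(C)^2+\frac{A(C)}{\tau_j}\Bigr).
\]
Thus, for a fixed $C$ with interior points, a family of bodies of arbitrary dimensions satisfies $\vol(\dck)\leq c^m\vol(K)$ for some $c$ if and only if $(\tau_1\cdots\tau_m)^{1/m}$ is bounded away from zero on it.
\end{corollary}

Next we turn to optimal constants. After a translation and a restriction to $F$, we may assume that $0\in K$ and that $K$ spans $\C^m$ over $\C$. Put
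\[
\delta(K)=\max\{|{\det}_\C(x_1,\dots,x_m)|:x_j\in K\},\qquad \Delta_m=\conv\{0,e_1,\dots,e_m\}.
\]

\begin{theorem}\label{sharp}
Let $C\in\K(\C)$ have interior points, and let $K\in\K(\C^m)$ contain the origin and span $\C^m$. Then
\[
\vol(\D_C\Delta_m)\ \leq\ \frac{\vol(\dck)}{\delta(K)^2}\ \leq\ \kappa_{2m}L(C)^{2m}.
\]
Equality holds on the left if and only if $K=g\Delta_m$, and on the right if and only if $K=gB_{2m}$, for some $g\in\GL(m,\C)$.
\end{theorem}

The upper bound strengthens the circumradius estimate of \cite{AS}. The lower bound is elementary, but it raises two questions: how large is its constant, and can $\delta(K)$ be replaced by a larger quantity? Let $\E_K$ be the ellipsoid $gB_{2m}$, $g\in\GL(m,\C)$, of least volume containing $K$. By Hadamard's inequality, $\vol(\E_K)/\kappa_{2m}\geq\delta(K)^2$, and $\E_{\Delta_m}=B_{2m}$. Recall that the \emph{geominimal surface area} of $C$, introduced by Petty \cite{petty74}, is
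\begin{equation}\label{G}
G(C)=\inf_M\sqrt{\frac{A(M)}{\pi}}\int_{S^1}\|\alpha\|_M\,d\Sa(C,\alpha).
\end{equation}
Here $M$ runs through the planar convex bodies with the origin in the interior, and $\|\cdot\|_M$ is the gauge of $M$.

\begin{theorem}\label{loewner}
There is an absolute constant $c$ such that, for $C$ and $K$ as in Theorem \ref{sharp},
\[
\vol(\dck)\geq e^{-c\,m^{1/3}\log(m+1)}\,\frac{\bigl(2\pi G(C)^2\bigr)^m}{(2m)!}\,\frac{\vol(\E_K)}{\kappa_{2m}}.
\]
On the other hand, $\vol(\D_C\Delta_m)\leq(2\pi G(C)^2)^m/(2m)!$. In particular,
\[
\lim_{m\to\infty}m^2\vol(\D_C\Delta_m)^{1/m}=\frac{\pi e^2}{2}\,G(C)^2 .
\]
\end{theorem}

So for every $C$ the simplex $\Delta_m$ minimizes $\vol(\dck)/\vol(\E_K)$ up to a subexponential factor. This is a counterpart of Barthe's theorem on the outer volume ratio \cite{barthe}. The limit is reminiscent of B\'ar\'any's theorem on random points in convex position \cite{barany}, which we do not use.

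The paper is structured as follows. Section \ref{s:prop} contains the properties of $\D_C$ that we need. Theorem \ref{main} and Corollary \ref{corRS} are proved in Section \ref{s:order}, Theorem \ref{sharp} in Section \ref{s:sharp}, and Theorem \ref{loewner} in Section \ref{s:geomin}. In Section \ref{s:real} we give explicit constants for bodies in $\R^m$ and state what remains open.

\section{Basic properties of $\D_C$}\label{s:prop}

For $\xi\in\C^m$, the function $\alpha\mapsto h(\alpha K,\xi)$ is the support function of the planar body $K_\xi=\{\sum_j\overline{x_j}\xi_j:x\in K\}$. Hence $h(\dck,\xi)$ is twice the mixed area of $K_\xi$ and $C$. It follows that $\dck$ is continuous, monotone, translation invariant and positively homogeneous in each of $C$ and $K$ (cf.\ \cite[Section 2]{AS}). For the same reason, $G(C)$ is monotone, translation invariant and positively homogeneous.

The definition also gives $\D_C(gK)=g\dck$ for $g\in\GL(m,\C)$, and $\dck=L(C)K$ if $K$ is $S^1$-invariant. If $C$ is a polygon with outer unit normals $\alpha_j$ and side lengths $s_j$, then
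\begin{equation}\label{polygon}
\dck=\sum_js_j\alpha_jK.
\end{equation}

\begin{lemma}\label{strict}
If $C$ is not a point, $K\subset K'$ and $\dck=\D_CK'$, then $K=K'$.
\end{lemma}

\begin{proof}
For each $\xi$, the function $\alpha\mapsto h(\alpha K',\xi)-h(\alpha K,\xi)$ is continuous, non-negative and has integral zero. So $\alpha K=\alpha K'$ for every $\alpha$ in the support of $\Sa(C,\cdot)$.
\end{proof}

\begin{lemma}\label{rectangle}
Let $C$ have diameter $p>0$ and width $q$ in the direction orthogonal to a diameter. Then $q\leq p$, $2p\leq L(C)\leq4p$ and $pq/2\leq A(C)\leq pq$. Moreover, there is $\beta\in S^1$ such that for all $K\in\K(\C^m)$,
\[
\tfrac14\beta\,(p\,DK+q\,JDK)\subset\dck\subset\beta\,(p\,DK+q\,JDK).
\]
\end{lemma}

\begin{proof}
The body $C$ lies in a rectangle $R$ with sides $p$ and $q$, the first parallel to the diameter. It contains two triangles on opposite sides of the diameter, with this common base and with heights adding up to $q$. This gives the numerical bounds. The larger triangle contains a translate of $\frac14R$. Now apply monotonicity in $C$, and \eqref{polygon} for $R$.
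\end{proof}

The following normal form of a covariance operator is standard.

\begin{lemma}\label{spectrum}
The operator $H$ is complex linear and positive definite on $F$. There is a unitary basis $v_1,\dots,v_d$ of $F$ such that $T=H^{-1/2}\Sigma H^{-1/2}$ satisfies
\[
Tv_j=\tau_j^2v_j,\qquad TJv_j=(1-\tau_j^2)Jv_j,\qquad \tau_j^2\leq\tfrac12.
\]
Exactly $a$ of the $\tau_j$ are positive.
\end{lemma}

\begin{proof}
Clearly $H$ commutes with $J$, and its kernel is the orthogonal complement of $E+JE$ in $F$, which is trivial. Hence $T\geq0$ and $T+JTJ^{-1}=\Id$. So $J$ maps the eigenspace of $T$ for $\lambda$ onto that for $1-\lambda$. Take real orthonormal bases of the eigenspaces with $\lambda<\frac12$, together with a unitary basis of the eigenspace for $\frac12$. Finally, $\dim\ker T=2d-l=d-a$.
\end{proof}

We put $\widehat K=\conv\{\alpha x:\alpha\in S^1,\ x\in K\}$.

\begin{lemma}\label{john}
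Let $K$ span $\C^m$. Then $\E_K$ is the L\"owner ellipsoid of $\widehat K$. If $\E_K=B_{2m}$, there are unit vectors $x_j\in K$ and numbers $\lambda_j>0$ with $\sum_j\lambda_jP_j=\Id$ and $\sum_j\lambda_j=m$, where $P_j$ is the orthogonal projection onto $\C x_j$.
\end{lemma}

\begin{proof}
The L\"owner ellipsoid of $\widehat K$ is unique, hence $S^1$-invariant, hence of the form $gB_{2m}$. This proves the first claim. John's theorem gives $\sum_j2\lambda_j\,u_j\otimes u_j=\Id$ on $\R^{2m}$, with unit vectors $u_j\in\widehat K$. These are extreme points of $\widehat K$, so $u_j\in S^1x_j$ with $x_j\in K$. Average the identity with its conjugate by $J$, and take traces.
\end{proof}

\section{The order of the volume of $\dck$}\label{s:order}

We use the solution of the slicing problem by Klartag and Lehec, in the form for log-concave measures stated in the introduction of their paper. Here $\Ent(f)=-\int f\log f$.

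\begin{teor}[\cite{KL}]\label{thmKL}
There is an absolute constant $c_0$ such that every log-concave probability density $f$ on $\R^n$ satisfies $\Ent(f)\geq\frac12\log\det\Cov(f)-c_0n$.
\end{teor}

The comparison between the volume of a Minkowski sum and the entropy of a convolution in the next proof follows an idea of Bobkov and Madiman \cite{BM}.

\begin{lemma}\label{sum}
Let $K_1,\dots,K_4\subset\R^n$ be convex bodies of any dimensions, with covariance operators $\Sigma_1,\dots,\Sigma_4$. Then
\[
\vol(K_1+\dots+K_4)\asymp_n\det(\Sigma_1+\dots+\Sigma_4)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $Z=K_1+\dots+K_4$. If $Z$ has no interior points, both sides vanish. Otherwise, the sum of independent uniform points of the $K_j$ has a log-concave density $f$ supported on $Z$, with $\Cov(f)=\sum_j\Sigma_j$. Since $\Ent(f)\leq\log\vol(Z)$, Theorem \ref{thmKL} gives the lower bound.

The density $f$ is the image under the addition map of the uniform distribution on $K_1\times\dots\times K_4$, a convex body of dimension $N\leq4n$. By \cite{RS58}, the volume of an $n$-dimensional projection of such a body, times the volume of any section orthogonal to it, is at most $\binom Nn$ times the volume of the body. This means that $\vol(Z)\sup f\leq\binom Nn\leq16^n$. Since Gaussians maximize the entropy for given covariance,
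\[
(\sup f)^{-1}\leq e^{\Ent(f)}\leq(2\pi e)^{n/2}\det\Cov(f)^{1/2}.
\]
The upper bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Translate $K$ into $F$. Then $\alpha K\subset F$ for all $\alpha$, so $\dck\subset F$, and we work in $F$. If $C$ is a point, both sides vanish. Otherwise, let $p,q$ be as in Lemma \ref{rectangle}. The body $p\,DK+q\,JDK$ is the sum of $\pm pK$ and $\pm qJK$. Hence Lemmas \ref{rectangle} and \ref{sum} give
\[
\vol_{2d}(\dck)\asymp_d{\det}_\R\bigl(p^2\Sigma+q^2J\Sigma J^{-1}\bigr)^{1/2}.
\]
Since $H^{1/2}$ commutes with $J$, Lemma \ref{spectrum} shows that this determinant equals
\[
{\det}_\R H\,\prod_{j=1}^d\bigl(p^2\tau_j^2+q^2(1-\tau_j^2)\bigr)\bigl(p^2(1-\tau_j^2)+q^2\tau_j^2\bigr).
\]
As $\tau_j^2\leq\frac12$ and $q\leq p$, the first bracket lies between $\frac14(p\tau_j+q)^2$ and $(p\tau_j+q)^2$, and the second between $p^2/2$ and $p^2$. Therefore
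\[
\vol_{2d}(\dck)\asymp_d({\det}_\R H)^{1/2}\prod_{j=1}^d(pq+\tau_jp^2).
\]
By Lemma \ref{rectangle}, $A(C)+\tau_jL(C)^2$ lies between $\frac12$ and $16$ times $pq+\tau_jp^2$. Finally, Lemma \ref{sum}, applied to $K$, $JK$ and two points, gives $({\det}_\R H)^{1/2}\asymp_d\vol_{2d}(K+JK)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corRS}]
Here $d=a=m$. Theorem \ref{main} for a segment, together with \eqref{RS}, gives $\vol(K)\asymp_m\vol(K+JK)\,\tau_1\cdots\tau_m$. Divide the formula of Theorem \ref{main} by this one. The last assertion follows since $L(C)^2+A(C)/\tau_j$ lies between $A(C)/\tau_j$ and $(L(C)^2+A(C))/\tau_j$.
\end{proof}

\section{Sharp inequalities for $\dck$}\label{s:sharp}

We need a complex version of a theorem of Macbeath \cite{macbeath} and McKinney \cite{mckinney}. The inequality is closely related to the complex random simplex inequality of Saroglou and Wannerer \cite{SW}. The last step below is a special case of a characterization of complex ellipsoids by Arocha, Bracho and Montejano \cite{ABM}. We include a full proof because we need the equality case.

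\begin{lemma}\label{macbeath}
Let $U\in\K(\C^m)$ be $S^1$-invariant with interior points. Then $\vol(U)\leq\kappa_{2m}\delta(U)^2$, with equality if and only if $U=gB_{2m}$ for some $g\in\GL(m,\C)$.
\end{lemma}

\begin{proof}
We may assume $m\geq2$. The ratio $\vol(U)/\delta(U)^2$ is continuous and $\GL(m,\C)$-invariant, and it equals $\kappa_{2m}$ for the ball. We can normalize so that $\delta(U)=1$ and $e_1,\dots,e_m\in U$. Then $U$ lies in the unit polydisc by Cramer's rule. So the ratio attains its maximum, and it suffices to show that each maximizer $U$ with $\delta(U)=1$ has the form $gB_{2m}$.

\emph{Step 1. For each $x\in\partial U$ there are $x_2,\dots,x_m\in U$ with $|\det(x,x_2,\dots,x_m)|=1$.}
Otherwise, by compactness and multilinearity, $\conv(U\cup tS^1x)$ still has $\delta=1$ for $t>1$ close to $1$. It has larger volume, a contradiction.

\emph{Step 2. A complex line which meets $U$ does so in a disc or a point.}
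Choose coordinates $(y,z)\in\C^{m-1}\times\C$ in which the line is parallel to the last axis. Let $U'$ be the projection of $U$ to $\C^{m-1}$. For $y\in U'$, let $U_y=\{z:(y,z)\in U\}$ and $r(y)=\sqrt{A(U_y)/\pi}$. The function $r$ is upper semicontinuous, and concave by the Brunn--Minkowski inequality. So
\[
U^*=\{(y,z):y\in U',\ |z|\leq r(y)\}
\]
is an $S^1$-invariant convex body with the same volume as $U$.

For $y_1,\dots,y_m\in U'$ we have $\det\bigl((y_1,z_1),\dots,(y_m,z_m)\bigr)=\sum_jb_jz_j$, where the cofactors $b_j$ depend only on the $y$'s. Thus $\sum_jb_jU_{y_j}\subset B_2$, and the Brunn--Minkowski inequality gives
\begin{equation}\label{BM}
\sum_j|b_j|\,r(y_j)\leq\pi^{-1/2}A\Bigl(\sum_jb_jU_{y_j}\Bigr)^{1/2}\leq1 .
\end{equation}
Hence $\delta(U^*)\leq1$, and by maximality $U^*$ is also a maximizer with $\delta(U^*)=1$.

Let $y_1$ be an interior point of $U'$, so that $r(y_1)>0$. Step 1, applied to $U^*$ at $(y_1,r(y_1))$, gives points $x_j=(y_j,z_j)\in U^*$, $j\geq2$, for which equality holds throughout \eqref{BM}. We have $b_1\neq0$. Indeed, otherwise the non-zero linear function $\det(\cdot,x_2,\dots,x_m)$ would depend on $y$ only, and its modulus would attain its maximum over $U'$ at an interior point. Now $\sum_jb_jU_{y_j}=B_2$, and the equality case of the Brunn--Minkowski inequality shows that $b_1U_{y_1}$ is homothetic to this sum. So $U_{y_1}$ is a disc.

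This settles the lines through interior points of $U$. Any other line meeting $U$ meets each $tU$, $t>1$, in a disc. These discs decrease to a disc or a point as $t\downarrow1$.

\emph{Step 3.} After a linear map, which preserves the conclusion of Step 2, we may assume $\E_U=B_{2m}$. The set $X=U\cap S^{2m-1}$ is $S^1$-invariant and spans $\C^m$ by Lemma \ref{john}. Let $x,y\in X$ be linearly independent, and let $w=sx+ty$, $s,t\in\C$, be a unit vector. Since $\bigl||s|-|t|\bigr|\leq1\leq|s|+|t|$, there are $\alpha,\beta\in S^1$ with $s\overline\alpha+t\overline\beta=1$. So $w$ lies on the complex line through $\alpha x$ and $\beta y$. This line meets $U$ and $B_{2m}$ in nested discs with two common boundary points, so the discs coincide and $w\in X$. Thus the cone over $X$ is a complex subspace. It spans $\C^m$, and therefore $U=B_{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
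Choose $x_1,\dots,x_m\in K$ attaining $\delta(K)$, and let $ge_j=x_j$. Then $g\Delta_m\subset K$, so
\[
\vol(\dck)\geq\vol(g\D_C\Delta_m)=\delta(K)^2\vol(\D_C\Delta_m).
\]
Both bodies have interior points by Theorem \ref{main}. So equality forces $\dck=\D_C(g\Delta_m)$, and then $K=g\Delta_m$ by Lemma \ref{strict}.

For the upper bound, $\delta(\widehat K)=\delta(K)$ by multilinearity, and $\dck\subset\D_C\widehat K=L(C)\widehat K$. Now apply Lemma \ref{macbeath} to $\widehat K$. In the case of equality, $\widehat K=gB_{2m}$ and $\dck=\D_C\widehat K$, so $K=\widehat K$ by Lemma \ref{strict}. Conversely, the stated bodies give equality, since $\delta(\Delta_m)=\delta(B_{2m})=1$.
\end{proof}

\section{Connection of $\dck$ to the geominimal surface area}\label{s:geomin}

For $M\in\K(\C)$ and $K\in\K(\C^m)$, we put
\[
M\odot K=\conv\{wx:w\in M,\ x\in K\}.
\]
If $0$ is an interior point of $M$ and $K$ spans $\C^m$, then $0$ is an interior point of $M\odot K$. We shall use that $\int_{\R^n}e^{-\|z\|_Z}dz=n!\vol(Z)$ for every convex body $Z\subset\R^n$ with $0$ in its interior.

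The main step is to replace the Minkowski sum $\dck$ by a convex hull $M\odot K$. The body $M$ depends on $K$, and this is how the infimum in \eqref{G} arises.

\begin{lemma}\label{linear}
Let $P\subset\C$ be a polygon with interior points and $N$ sides. Let $K\in\K(\C^m)$ contain the origin and span $\C^m$. Then there is a polygon $M$ with $0$ in its interior such that
\[
\vol(M\odot K)\Bigl(\int_{S^1}\|\alpha\|_M\,d\Sa(P,\alpha)\Bigr)^{2m}\leq\bigl(e^2(m+1)\bigr)^N\vol(\D_PK).
\]
\end{lemma}

\begin{proof}
Let $\alpha_j$ and $s_j$ be the normals and side lengths of $P$. The function
\[
\phi(t)=\vol\Bigl(\sum_jt_j\alpha_jK\Bigr)^{1/2m},\qquad t\in[0,\infty)^N,
\]
is homogeneous of degree one, and concave by the Brunn--Minkowski inequality. By \eqref{polygon} and Theorem \ref{main}, $\phi(s)^{2m}=\vol(\D_PK)>0$. As $\phi^{2m}$ is a polynomial, $\phi$ is differentiable at $s$. The derivative $g_j=\partial_j\phi(s)$ is a positive multiple of the mixed volume $V(\alpha_jK,\D_PK[2m-1])$, so it is positive. Concavity and homogeneity give
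\begin{equation}\label{tangent}
\phi(t)\leq\sum_jg_jt_j\quad\text{for all }t,\qquad\phi(s)=\sum_jg_js_j.
\end{equation}
Let $M=\conv\{\alpha_j/g_j:1\leq j\leq N\}$. The $\alpha_j$ span $\C$ positively, so $0$ is an interior point of $M$. Since $\|\alpha_j\|_M\leq g_j$,
\begin{equation}\label{gauge}
\int_{S^1}\|\alpha\|_M\,d\Sa(P,\alpha)\leq\phi(s).
\end{equation}

The body $M\odot K$ is the convex hull of the bodies $g_j^{-1}\alpha_jK$. So each of its points lies in $\sum_j\mu_jg_j^{-1}\alpha_jK$ for some $\mu_j\geq0$ with $\sum_j\mu_j=1$. Since $0\in K$, this set can only grow if we round each $\mu_j$ up to a multiple of $1/m$. The rounded vector takes at most $(m+1)^N$ values, and its entries add up to at most $1+N/m$. By \eqref{tangent},
\[
\vol(M\odot K)\leq(m+1)^N(1+N/m)^{2m}\leq\bigl(e^2(m+1)\bigr)^N.
\]
Together with \eqref{gauge}, this proves the lemma.
\end{proof}

The convex hull is estimated by Barthe's reverse Brascamp--Lieb inequality.

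\begin{teor}[\cite{barthe}]\label{thmB}
Let $P_j$ be the orthogonal projections onto subspaces $E_j\subset\R^n$, and suppose that $\sum_j\lambda_jP_j=\Id$ with $\lambda_j>0$. Let $f_j:E_j\to[0,\infty)$ be integrable and $f:\R^n\to[0,\infty)$ be measurable. If $f(\sum_j\lambda_jy_j)\geq\prod_jf_j(y_j)^{\lambda_j}$ for all $y_j\in E_j$, then $\int f\geq\prod_j(\int_{E_j}f_j)^{\lambda_j}$.
\end{teor}

\begin{lemma}\label{hull}
If $\E_K=B_{2m}$ and $0$ is an interior point of $M\in\K(\C)$, then
\[
\vol(M\odot K)\geq\frac{(2A(M))^m}{(2m)!}.
\]
Equality holds for $K=\Delta_m$.
\end{lemma}

\begin{proof}
Take $x_j$ and $\lambda_j$ from Lemma \ref{john}. For $w_j\in\C$ we have
\[
\Bigl\|\sum_j\lambda_jw_jx_j\Bigr\|_{M\odot K}\leq\sum_j\lambda_j\|w_j\|_M .
\]
Apply Theorem \ref{thmB} with $E_j=\C x_j$, $f_j(wx_j)=e^{-\|w\|_M}$ and $f(z)=e^{-\|z\|_{M\odot K}}$. Each $f_j$ has integral $2A(M)$, and $\sum_j\lambda_j=m$. This gives the inequality. The gauge of $M\odot\Delta_m$ is $z\mapsto\sum_k\|z_k\|_M$, which gives equality.
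\end{proof}

\begin{proof}[Proof of Theorem \ref{loewner}]
By covariance we may assume $\E_K=B_{2m}$. For a polygon $P$ with interior points and at most $N$ sides, Lemmas \ref{linear} and \ref{hull} and definition \eqref{G} yield
\begin{equation}\label{polybound}
\bigl(e^2(m+1)\bigr)^N\vol(\D_PK)\geq\frac{(2A(M))^m}{(2m)!}\Bigl(\frac{\pi G(P)^2}{A(M)}\Bigr)^m=\frac{(2\pi G(P)^2)^m}{(2m)!}.
\end{equation}

Now let $C$ be arbitrary. By John's theorem, after a translation, some real linear image $C'$ of $C$ satisfies $B_2\subset C'\subset2B_2$. For $N\geq3$, such a body is within Hausdorff distance $\epsilon=c_3/N^2$ of a polygon $P'$ with at most $N$ vertices, where $c_3$ is absolute \cite{BI}. Take $N=\lceil c_4m^{1/3}\rceil$, with an absolute $c_4\geq3$ so large that $\epsilon\leq\frac12m^{-2/3}$. On $S^1$ we have $|h(P',\cdot)-h(C',\cdot)|\leq\epsilon\,h(C',\cdot)$. So the preimage $P$ of $P'$ satisfies
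\[
(1-\epsilon)C\subset P\subset(1+\epsilon)C.
\]
Hence $\vol(\dck)\geq(1+\epsilon)^{-2m}\vol(\D_PK)$ and $G(P)\geq(1-\epsilon)G(C)$. Since
\[
\Bigl(\frac{1-\epsilon}{1+\epsilon}\Bigr)^{2m}\geq e^{-6\epsilon m}\geq e^{-3m^{1/3}},
\]
the first assertion follows from \eqref{polybound}.

For the second, let $M$ be as in \eqref{G}. We have $\alpha\Delta_m\subset\|\alpha\|_M\,(M\odot\Delta_m)$ for every $\alpha\in S^1$. Integrating support functions and using the equality case in Lemma \ref{hull}, we get
\[
\vol(\D_C\Delta_m)\leq\frac{(2A(M))^m}{(2m)!}\Bigl(\int_{S^1}\|\alpha\|_M\,d\Sa(C,\alpha)\Bigr)^{2m}.
\]
Take the infimum over $M$. The limit now follows from Stirling's formula.
\end{proof}

\begin{remark}
For a polygon $C$, the loss in \eqref{polybound} is polynomial in $m$. Some loss is necessary. For the unit square, $2\pi G(C)^2=64$, while $\D_C\Delta_m=D\Delta_m\times D\Delta_m$ has volume $\binom{2m}{m}^3/(2m)!$.
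\end{remark}

\section{Totally real bodies and related questions}\label{s:real}

For $K\subset\R^m\subset\C^m$, all $\tau_j$ vanish, and Theorem \ref{main} reads $\vol(\dck)\asymp_mA(C)^m\vol_m(K)^2$. In this case known inequalities give explicit constants, and the best base in the lower bound. Let $L_*(C)=\min\{L(gC):g\in\SL(2,\R)\}$. By the isoperimetric inequality, $L_*(C)^2\geq4\pi A(C)$.

\begin{proposition}\label{real}
Let $C\in\K(\C)$ have interior points, and let $K\subset\R^m$ be an $m$-dimensional convex body. Then
\[
\Bigl(\frac{L_*(C)}2\Bigr)^{2m}\leq\frac{\vol(\dck)}{\vol_m(K)^2}\leq\bigl(27A(C)\bigr)^m .
\]
For $K=B_m$, the ratio is at most $m+1$ times the left-hand side.
\end{proposition}

\begin{proof}
By approximation, we may assume that $C$ is a polygon, with edge vectors $w_j$. By \eqref{polygon}, $\dck=-i\sum_jw_jK$. Let $g\in\SL(2,\R)$ act on each coordinate of $\C^m$. Since $K$ is real, $g(w_jK)=(gw_j)K$, so $\vol(\D_{gC}K)=\vol(\dck)$. Hence we may assume $L(C)=L_*(C)$.

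By \cite{petty61}, the numbers $\lambda_j=2s_j/L(C)$ then satisfy $\sum_j\lambda_j\,\alpha_j\otimes\alpha_j=\Id$ on $\R^2$. So Theorem \ref{thmB} applies to the subspaces $\alpha_j\R^m$ and the indicator functions of $\alpha_jK$. As $\sum_j\lambda_j=2$, it gives $\vol(\sum_j\lambda_j\alpha_jK)\geq\vol_m(K)^2$, which is the lower bound.

The mean of $h(\D_CB_m,\cdot)$ over the unit sphere is at most $L(C)/\sqrt2$. By Urysohn's inequality, $\vol(\D_CB_m)\leq\kappa_{2m}2^{-m}L(C)^{2m}$. The last claim follows, since $\kappa_m^2/\kappa_{2m}=m!/\Gamma(\frac m2+1)^2\geq2^m/(m+1)$.

Finally, by a theorem of Gross \cite{gross}, $C$ lies in a triangle $T$ with $A(T)\leq2A(C)$. The body $\D_TK$ is the image of $\{(x-z,y-z):x,y,z\in K\}$ under a linear map of determinant $(2A(T))^m$. By \cite{schneider70}, the latter set has volume at most $\binom{3m}{m}\vol_m(K)^2\leq(27/4)^m\vol_m(K)^2$.
\end{proof}

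\begin{remark}
Theorem \ref{main} shows that $\vol(\dck)\geq(cA(C))^m\vol(\D_{B_2}K)$ with an absolute $c>0$. The disc suggests the value $c=1/\pi$, but this is false. Indeed, by Theorem \ref{loewner},
\[
\lim_{m\to\infty}\Bigl(\frac{\vol(\D_C\Delta_m)}{\vol(\D_{B_2}\Delta_m)}\Bigr)^{1/m}=\frac{G(C)^2}{4\pi^2},
\]
and by Petty's inequality \cite{petty74} this is smaller than $A(C)/\pi$ unless $C$ is an ellipse.
\end{remark}

We have not determined the best absolute constants in Theorem \ref{main}. In particular, we do not know whether $\vol(\dck)\geq(G(C)/2\pi)^{2m}\vol(\D_{B_2}K)$ always holds, or whether simplices maximize the ratio in Proposition \ref{real} for every $C$. Nor do we know whether $\Delta_m$ is the exact minimizer of $\vol(\dck)/\vol(\E_K)$ in each fixed dimension.

\end{document}
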